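\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}_\theta}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}_{\rm sym}(h)}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The elastic Alt-Caffarelli problem]{A Lagrange multiplier approach to the elastic Alt-Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alt-Caffarelli problem, elastic energy, free boundary, Lagrange multiplier}

\begin{abstract}
We give short proofs of M\"uller's existence, nonexistence and structure theorems for the Alt-Caffarelli problem for symmetric elastic graphs. Taking the first zero of the graph as an independent unknown, we replace the free boundary problem by a smooth first order problem with one scalar constraint. Regularity, strict convexity and non-flatness are then read off from a single formula. The argument also gives existence at the critical weight and shows that the optimal height threshold is asymptotically inversely proportional to the weight.
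\end{abstract}

\maketitle

\section{Introduction}
Given $\theta,h>0$, this note is concerned with minimizers of the \textit{elastic Alt-Caffarelli energy}
\[
 \E(u):=\B(u)+\theta\,|\{u>0\}|,\qquad \B(u):=\int_0^1\frac{u''(x)^2}{(1+u'(x)^2)^{5/2}}\dd x,
\]
in the class
\[
 \A:=\{u\in W^{2,2}(0,1): u=u(1-\cdot),\ u(0)=u(1)=h\}.
\]
The term $\B(u)$ is the total squared curvature of the graph of $u$, and $|\cdot|$ is Lebesgue measure on $(0,1)$. The model goes back to Dipierro, Karakhanyan and Valdinoci \cite[Section 6]{DKV}, and it is a relative of the obstacle problem for elastic graphs \cite{DD,DMOY}. There are two difficulties: $\B$ is not coercive, and the measure term is not differentiable.

M\"uller \cite{M} recently obtained three theorems on this problem, and we reprove all of them. The first one identifies the critical weight as the square of
\[
 c_0:=\int_{\mathbb R}(1+t^2)^{-5/4}\dd t .
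\]

\begin{theorem}[Existence and nonexistence]\label{thm1}
There is an absolute constant $K\in(0,2c_0]$, given by \eqref{eq:K}, for which the following holds.
\begin{itemize}
\item[(i)] If $\theta\le c_0^2$, then $\E$ has a minimizer in $\A$ for every $h>0$.
\item[(ii)] If $\theta>c_0^2$ and $h>K/\theta$, then $\E$ has no minimizer in $\A$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{M}. The case $\theta=c_0^2$, left open there, and the rate $1/\theta$ are additions. The second theorem, which contains \cite[Theorem 1.2]{M}, provides a threshold in terms of the function
\begin{equation}\label{eq:H}
 H(b,s):=\frac1{\sqrt{\theta+b}}\int_{\theta/(\theta+b)}^1\frac{s^2y}{(1+s^2y^2)^{5/4}}\,\frac{\dd y}{\sqrt{1-y}},\qquad b,s>0.
\end{equation}

\begin{theorem}[An explicit nonexistence threshold]\label{thm2}
Let $\theta>c_0^2$ and $h_*:=\sup_{b,s>0}H(b,s)$. Then $\E$ has no minimizer in $\A$ for any $h\ge h_*$, and
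\begin{equation}\label{eq:hbound}
 h_*\le\frac{8}{5^{5/4}\sqrt\theta}<\frac{8}{c_0^2\sqrt\theta}.
\end{equation}
\end{theorem}

The argument in \cite[Corollary 4.2]{M} excludes minimizers for $h>h_*$. The endpoint $h=h_*$ needs one more step, which is Lemma \ref{lem:endpoint} below. We also show that $h_*$ is not optimal for large $\theta$, and that the constant $K$ is asymptotically sharp (Remark \ref{rem:sharp}).

The third theorem is \cite[Theorem 1.3]{M}. A \textit{graphical elastica} is a solution of the Euler-Lagrange equation of $\B$, recalled in \eqref{eq:elastica}.

\begin{theorem}[Structure of minimizers]\label{thm3}
Every minimizer $u\not\equiv h$ of $\E$ in $\A$ has the following properties.
\begin{itemize}
\item[(i)] $u\in W^{3,\infty}(0,1)$, $u''(0)=u''(1)=0$, and $u''>0$ on $(0,1)$.
\item[(ii)] $\{u=0\}=\{a,1-a\}$ for some $a\in(0,\frac12)$, and $u'(a)=-u'(1-a)<0$.
\item[(iii)] On each of $[0,a]$, $[a,1-a]$ and $[1-a,1]$, the function $u$ is a smooth graphical elastica and is not affine.
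\end{itemize}
\end{theorem}

In \cite{M} these properties are established one after another. The proof uses a measure-valued Euler-Lagrange equation, regularity theory from \cite{DD}, inner variations, an auxiliary obstacle problem for convexity, and a scaling argument for non-flatness.

None of these tools is needed here. We describe $u$ by a transformed slope $w$, for which $\B$ is a Dirichlet integral, and we regard the first zero $a$ of $u$ as a second unknown. Replacing $w$ by $|w|$ costs no bending energy and keeps the graph from becoming positive again between $a$ and $\frac12$. The measure term can therefore be replaced by $2\theta a$ (Lemma \ref{lem:reduction}). What remains is a smooth functional of $(w,a)$ under the single constraint $u(a)=0$. The Lagrange multiplier rule gives formula \eqref{eq:EL} for the curvature, and Theorem \ref{thm3} follows by inspection.

Several ingredients come from earlier work. The function $G$ below, and the quantity $(G(u'))'$ which goes back to Euler, are standard for elastic graphs \cite{DG,DD}. In \cite{DMOY} the energy is written as an integral of a power of $(G(u'))'$, and strict concavity is deduced from a first order equation for Euler's quantity. The competitor and the compactness criterion in Proposition \ref{prop:ex} are those of \cite{DD} and \cite[Section 2]{M}, written in the variable $w$. The identity $h=H(b,s)$, and its derivation from a first integral, are due to \cite[Proposition 4.1]{M}. Varying an endpoint is the classical device behind transversality conditions, and explicit biharmonic candidates are optimized over their free boundary point in \cite{DKV} and \cite[Example 1]{GM}. Our main contribution is the reduction in Lemma \ref{lem:reduction} and its use. No result of the papers just cited is assumed.

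Section \ref{sec:2} sets up the reduced problem and proves Theorem \ref{thm1}. Theorem \ref{thm3} is proved in Section \ref{sec:3}, and Theorem \ref{thm2} in Section \ref{sec:4}.

\section{Preliminaries and existence theory}\label{sec:2}

\subsection{Auxiliary functions and the reduced problem}
We write $m:=\inf_{\A}\E$. The constant function $h$ shows that $m\le\theta$. Let
\[
 G(z):=\int_0^z(1+t^2)^{-5/4}\dd t,\qquad g:=G^{-1}\colon(-\tfrac{c_0}2,\tfrac{c_0}2)\to\mathbb R .
\]
Both functions are smooth and odd, with positive derivative. Consider the Hilbert space $X$ and its open subset $U$ given by
\[
 X:=\{w\in W^{1,2}(0,\tfrac12):w(\tfrac12)=0\},\qquad U:=\{w\in X:\|w\|_\infty<\tfrac{c_0}2\}.
\]
For $w\in U$ define
\[
 u_w(x):=u_w(1-x):=h-\int_0^xg(w(t))\dd t,\qquad x\in[0,\tfrac12].
\]
Since $u_w'(\frac12)=0$, we have $u_w\in\A$. Conversely, each $u\in\A$ satisfies $u'(\frac12)=0$ and so equals $u_w$ for $w=-G(u')|_{[0,1/2]}\in U$. The chain rule and the Cauchy-Schwarz inequality give
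\begin{equation}\label{eq:B}
 \B(u_w)=2\int_0^{1/2}w'^2\dd x\ \ge\ 4\|w\|_\infty^2 .
\end{equation}
On $U\times(0,\frac12)$ we define
\[
 J(w,a):=2\int_0^{1/2}w'^2\dd x+2\theta a,\qquad \Phi(w,a):=\int_0^ag(w)\dd x .
\]
Thus $\Phi(w,a)=h$ means that $u_w(a)=0$.

\begin{lemma}[Reduction]\label{lem:reduction}\leavevmode
\begin{itemize}
\item[(i)] If $\Phi(w,a)=h$, then $J(w,a)\ge m$.
\item[(ii)] If $u_w\not\equiv h$ minimizes $\E$, then its first zero $a$ lies in $(0,\frac12)$, and $J(w,a)=m$. In particular, $(w,a)$ minimizes $J$ on $\{\Phi=h\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $|w|$ lies in $U$ and has the same Dirichlet integral as $w$. Moreover, $u_{|w|}$ is nonincreasing on $[0,\frac12]$ and $u_{|w|}(a)\le u_w(a)=0$. Hence $u_{|w|}\le0$ on $[a,1-a]$, so that $m\le\E(u_{|w|})\le J(w,a)$.

(ii) If $u_w$ had no zero in $(0,\frac12)$, then $m=\B(u_w)+\theta>\theta$, which is false. As $u_w>0$ on $[0,a)\cup(1-a,1]$, we have $J(w,a)\le\E(u_w)=m$. Equality follows from (i).
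\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:ex}
One always has $m\le c_0^2$. If $m<c_0^2$, then $m$ is attained.
\end{prop}

\begin{proof}
For $p>2h$ take $a=h/p$ and $w(x)=G(p)\min\{1,\frac{1-2x}{1-2a}\}$. Then $\Phi(w,a)=h$, and Lemma \ref{lem:reduction}(i) gives
\begin{equation}\label{eq:upper}
 m\le\frac{4G(p)^2}{1-2h/p}+\frac{2\theta h}{p}.
\end{equation}
The right hand side tends to $c_0^2$ as $p\to\infty$.

Now let $m<c_0^2$ and $\E(u_{w_n})\to m$. By \eqref{eq:B} the sequence $(w_n)$ is bounded in $X$. Along a subsequence it converges weakly and uniformly to some $w\in X$, and $4\|w\|_\infty^2\le m<c_0^2$ by \eqref{eq:B}. Hence $w\in U$, and $u_{w_n}\to u_w$ uniformly. In particular $\chi_{\{u_w>0\}}\le\liminf\chi_{\{u_{w_n}>0\}}$. Fatou's lemma and the weak lower semicontinuity of the Dirichlet integral yield $\E(u_w)\le m$.
\end{proof}

\subsection{Nonexistence}
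We set
\begin{equation}\label{eq:K}
 K:=\sup_{p>0}\ \frac p2\big(c_0^2-4G(p)^2\big).
\end{equation}
Then $0<K\le 2c_0$, because $c_0+2G(p)\le2c_0$ and $0<c_0-2G(p)\le2\int_p^\infty t^{-2}\dd t=2/p$.

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Either $m=\theta$, and the constant $h$ is a minimizer, or $m<\theta\le c_0^2$, and Proposition \ref{prop:ex} applies.

(ii) Let $\theta>c_0^2$ and let $u_w$ be a minimizer. It is not constant, since $m\le c_0^2<\theta$. Let $a$ be its first zero and $p:=\|u_w'\|_\infty$. Then $h\le pa$ and $\|w\|_\infty=G(p)$. By Lemma \ref{lem:reduction}(ii) and \eqref{eq:B},
\[
 c_0^2\ge m=J(w,a)\ge4G(p)^2+\frac{2\theta h}{p}.
\]
Hence $\theta h\le K$.
\end{proof}

\section{Description of minimizers}\label{sec:3}
Throughout this section $u=u_w\not\equiv h$ is a minimizer, $a\in(0,\frac12)$ is its first zero, and
\[
 v:=(G(u'))'=\frac{u''}{(1+u'^2)^{5/4}}.
\]
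Note that $v=v(1-\cdot)$, and that $v=-w'$ on $(0,\frac12)$. Since $\B(u)=\int_0^1v^2\dd x$ has first variation $2\int_0^1v\,(G'(u')\varphi')'\dd x$, the equation of graphical elasticae is
\begin{equation}\label{eq:elastica}
 \big(G'(u')\,v'\big)'=0 .
\end{equation}

\subsection{An integrated Euler-Lagrange equation}
We use the Lagrange multiplier rule in its usual form (see e.g.\ \cite[Chapter 43]{Z}). If $J$ and $\Phi$ are real $C^1$ functions on an open subset of a Banach space, and $J$ is minimal on $\{\Phi=h\}$ at a point where $D\Phi\ne0$, then $DJ$ is a multiple of $D\Phi$ at that point.

\begin{prop}\label{prop:EL}
There exists $\lambda>0$ such that $\theta=\lambda g(w(a))$ and
\begin{equation}\label{eq:EL}
 v(x)=\frac\lambda2\int_0^{\min\{x,a\}}g'(w(t))\dd t,\qquad x\in[0,\tfrac12].
\end{equation}
\end{prop}

\begin{proof}
The partial derivatives of $\Phi$ are $\varphi\mapsto\int_0^ag'(w)\varphi\dd t$ and $g(w(a))$. They are continuous in $(w,a)$, since convergence in $X$ implies uniform convergence. The first one is nonzero, since $g'>0$. Clearly $J$ is also $C^1$. By Lemma \ref{lem:reduction}(ii) we therefore have $DJ=2\lambda D\Phi$ at $(w,a)$ for some $\lambda\in\mathbb R$. This means that $\theta=\lambda g(w(a))$ and
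\[
 2\int_0^{1/2}w'\varphi'\dd x=\lambda\int_0^ag'(w)\varphi\dd t\qquad\text{for all }\varphi\in X .
\]
Insert $\varphi(t)=\int_t^{1/2}\psi\dd x$ with arbitrary $\psi\in L^2(0,\frac12)$. Fubini's theorem gives \eqref{eq:EL} almost everywhere, and hence everywhere for a continuous representative of $v$.

If $\lambda\le0$, then $v\le0$, so $w(x)=\int_x^{1/2}v\dd t\le0$ for all $x$. This contradicts $\Phi(w,a)=h>0$.
\end{proof}

\subsection{Regularity and the free boundary}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) By \eqref{eq:EL}, the function $v$ is Lipschitz on $[0,\frac12]$, vanishes at $0$, and is positive on $(0,\frac12]$. The same is then true of $u''=g'(w)v$. As $u''=u''(1-\cdot)$, this proves (i).

(ii) By (i) and $u'(\frac12)=0$ we have $u'<0$ on $[0,\frac12)$. So $a$ is the only zero of $u$ in $[0,\frac12]$, and $u'(a)<0$. Symmetry gives the rest.

(iii) On $[0,a]$, formula \eqref{eq:EL} says that $-2w''=2v'=\lambda g'(w)$. Thus $w$, and with it $u$, is smooth on $[0,a]$, and $G'(u')v'=v'/g'(w)=\lambda/2$ there. Hence \eqref{eq:elastica} holds on $[0,a]$, and by symmetry on $[1-a,1]$. On $[a,1-a]$ the function $v$ is constant. So $G(u')$ is affine, $u$ is smooth, and \eqref{eq:elastica} holds there as well. No piece is affine, by (i).
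\end{proof}

\section{The explicit nonexistence threshold}\label{sec:4}
Put $\rho(z):=zG'(z)=z(1+z^2)^{-5/4}$, so that the integrand in \eqref{eq:H} is $s\rho(sy)(1-y)^{-1/2}$. From
\[
 \rho'(z)=\frac{2-3z^2}{2(1+z^2)^{9/4}},\qquad (z\rho(z))'=\frac{z(4-z^2)}{2(1+z^2)^{9/4}}
\]
we see that $\rho$ is strictly decreasing on $[1,\infty)$. We also see that $z\rho(z)$ is strictly increasing on $[0,2]$ and has its maximum $M:=4\cdot5^{-5/4}$ at $z=2$.

\begin{prop}\label{prop:height}
If $\E$ has a nonconstant minimizer in $\A$, then $h=H(b,s)$ for some $s>0$ and $b\in(0,\theta)$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec:3}. On $[0,a]$ the function $z:=-u'=g(w)$ satisfies $z'=-v/G'(z)$, and it decreases strictly from $s:=z(0)$ to $p:=z(a)>0$. By \eqref{eq:EL} we have $(v^2)'=\lambda g'(w)v=-\lambda z'$ and $v(0)=0$. Hence
\[
 v^2=\lambda(s-z)\qquad\text{on }[0,a].
\]
Let $b:=v(a)^2=\lambda(s-p)>0$. Since $\theta=\lambda p$, we get $\theta+b=\lambda s$ and $p/s=\theta/(\theta+b)$. Changing variables from $x$ to $z$, and then to $y=z/s$, gives
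\[
 h=\int_0^az\dd x=\int_p^s\frac{\rho(z)\dd z}{\sqrt{\lambda(s-z)}}=\frac1{\sqrt{\lambda s}}\int_{p/s}^1\frac{s\rho(sy)}{\sqrt{1-y}}\dd y=H(b,s).
\]
Finally, $v^2=b$ on $[a,\frac12]$ and $v>0$ on $(0,a)$. Therefore $\theta\ge m=J(w,a)>(1-2a)b+2\theta a$, which gives $b<\theta$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
If $0<b<\theta$ and $s>0$, then $H(b,s)<h_*$.
\end{lemma}

\begin{proof}
The formulas $s=p+d$ and $b=\theta d/p$ define a bijection $(p,d)\mapsto(b,s)$ of $(0,\infty)^2$. The substitution $sy=p+td$ in \eqref{eq:H} yields
\begin{equation}\label{eq:pd}
 H(b,s)=\sqrt{\frac{pd}{\theta}}\int_0^1\frac{\rho(p+td)}{\sqrt{1-t}}\dd t .
\end{equation}
Our assumption is $d<p$. It suffices to find a pair that makes \eqref{eq:pd} strictly larger.

If $s<2$, take $(rp,rd)$ with $r=2/s>1$. This works because $r\rho(rz)>\rho(z)$ for $0<z\le s$, by the monotonicity of $z\rho(z)$.

If $s\ge2$, then $p>1$. Take $(p/r,rd)$ with $1<r<\min\{p,p/d\}$. The product $pd$ is unchanged, and $1<p/r+trd<p+td$ for all $t\in[0,1]$. Since $\rho$ decreases strictly on $[1,\infty)$, the integral increases strictly.
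\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As $m\le c_0^2<\theta$, any minimizer is nonconstant. Its existence thus forces $h<h_*$, by Proposition \ref{prop:height} and Lemma \ref{lem:endpoint}.

For \eqref{eq:hbound} we use $s\rho(sy)\le M/y\le My^{-3/2}$ for $0<y\le1$. A primitive of $y^{-3/2}(1-y)^{-1/2}$ is $-2\sqrt{(1-y)/y}$, so
\[
 H(b,s)\le\frac{2M}{\sqrt{\theta+b}}\sqrt{\frac b\theta}\le\frac{2M}{\sqrt\theta}=\frac{8}{5^{5/4}\sqrt\theta}.
\]
By the Cauchy-Schwarz inequality and $7^4<5^5$,
\[
 c_0^2\le\int_{\mathbb R}\frac{\dd t}{1+t^2}\int_{\mathbb R}\frac{\dd t}{(1+t^2)^{3/2}}=2\pi<7<5^{5/4}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
A minimizer exists whenever $h<K/(\theta+c_0^2)$. Indeed, by \eqref{eq:K} there is then some $p>0$ with $4G(p)^2+2\theta h/p<c_0^2(1-2h/p)$. This forces $p>2h$, and \eqref{eq:upper} gives $m<c_0^2$, so Proposition \ref{prop:ex} applies. Together with Theorem \ref{thm1}(ii) we obtain, for $\theta>c_0^2$,
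\[
 \frac{K}{\theta+c_0^2}\ \le\ \sup\{h>0:\E\text{ has a minimizer in }\A\}\ \le\ \frac K\theta .
\]
On the other hand, \eqref{eq:pd} shows that $h_*$ is a positive constant times $\theta^{-1/2}$. For large $\theta$, this gives a negative answer to the question at the end of \cite{M} of whether $h_*$ is optimal.
\end{remark}

\end{document}
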